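# O'Grady tenfolds as moduli spaces: independence of the Mukai vector and a local–global criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a projective manifold $X$ of OG10 type is birational to one of O'Grady's ten-dimensional moduli spaces of sheaves on a K3 surface $S$ if and only if $T(X)\cong T(S)$ and $|\det \mathrm{NS}(X)|>|\det T(X)|$. In that case it is birational to *all* of them, including the original space $M_S(2,0,-2)$. Hence two such moduli spaces are birational exactly when the surfaces are derived equivalent, whatever the Mukai vectors. We prove an analogue for cubic fourfolds. For twisted K3 surfaces we give a criterion by local conditions, with one extra reciprocity condition in Picard rank three.

## 1. Introduction

We work over $\mathbb C$. If $X$ is a projective hyperkähler manifold of OG10 type, then
$$H^2(X,\mathbb Z)\cong L:=U^{3}\oplus E_8(-1)^{2}\oplus A_2(-1).$$
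We write $\mathrm{NS}(X)$, $T(X)$ and $\rho(X)$ for the Néron–Severi lattice, the transcendental lattice and the Picard rank. Isomorphisms between transcendental lattices are always Hodge isometries. A class $x\in L$ has *divisibility 3* if it is primitive and $(x,L)=3\mathbb Z$. For a lattice $M$ put
$$d(M)=|\det M|,\qquad A_M=M^\vee/M,\qquad \ell_p(M)=\dim_{\mathbb F_p}A_M/pA_M,\qquad Q(x)=x^2/2 .$$

An *O'Grady space* on a projective K3 surface $S$ is a moduli space $M_S(2w)$ of semistable sheaves for a generic polarization, where $w$ is a positive Mukai vector with $w^2=2$. We use the same name for the analogous spaces of twisted sheaves. We also use it for spaces of Bridgeland semistable objects in $D^b(S)$ or in the Kuznetsov component $\mathrm{Ku}(Y)$ of a smooth cubic fourfold, for a generic stability condition in the distinguished component.

### Known results

Felisetti, Giovenzana and Grossi [FGG] proved that $X$ is birational to an O'Grady space on some K3 surface if and only if:

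> there is $\sigma\in\mathrm{NS}(X)$ of square $-6$ and divisibility 3 such that the algebraic part of the Mukai lattice extending $\sigma^\perp$ contains $U$.

They also proved a twisted version, with $U(n)$ in place of $U$. A version over other fields is in [FHL, Theorem 6.7]. Piroddi and Ríos Ortiz [PRO] gave lattice criteria for manifolds with $T(X)\cong T(S)$, and showed that such manifolds need not be moduli spaces. The Li–Pertusi–Zhao variety of a cubic fourfold is birational to *some* O'Grady space on a K3 surface exactly when the cubic has an associated K3 surface [GGO, FGG].

The criterion of [FGG] asks for an integral solution of a quadratic equation, and it does not say which Mukai vectors occur. Birational maps between particular O'Grady spaces are constructed in [OG, Zh]. Meachan and Zhang [MZ] proved independence of the stability condition and studied birational maps preserving the singular strata.

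### New results

The main theorem weakens the hypothesis of [FGG] and strengthens its conclusion.

**Theorem A.** *Let $X$ be a projective manifold of OG10 type and $S$ a projective K3 surface. The following are equivalent.*

1. *$X$ is birational to some O'Grady space on $S$.*
2. *$X$ is birational to every O'Grady space on $S$, in particular to $M_S(2,0,-2)$.*
3. *There is a Hodge isometry $H^2(X,\mathbb Z)\cong H^2(S,\mathbb Z)\oplus A_2(-1)$, with $A_2(-1)$ of type $(1,1)$.*
4. *$T(X)\cong T(S)$, and $\mathrm{NS}(X)$ contains a class of divisibility 3, of any square.*
5. *$T(X)\cong T(S)$ and $d(\mathrm{NS}(X))>d(T(X))$.*

*The inequality in (5) is automatic if $3\nmid d(T(X))$.*

A surface $S$ with $T(S)\cong T(X)$ exists if and only if $T(X)$ embeds primitively in the K3 lattice. This depends only on the signature and discriminant form of $T(X)$ [Ni, Theorem 1.12.2]. So no Diophantine equation remains in the criterion.

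**Theorem B.** *Let each of $\mathcal A,\mathcal A'$ be either the Kuznetsov component of a smooth cubic fourfold, or $D^b(S,\alpha)$ for a projective K3 surface with a Brauer class of order $3^k$, $k\ge0$. Let $M,M'$ be O'Grady spaces on $\mathcal A,\mathcal A'$, with arbitrary Mukai vectors. Then $M$ and $M'$ are birational if and only if $T(\mathcal A)\cong T(\mathcal A')$. In particular, for K3 surfaces,*
$$M_S(2w)\ \text{is birational to}\ M_{S'}(2w')\iff D^b(S)\simeq D^b(S').$$

Here $T(\mathcal A)$ is the transcendental part of the Mukai lattice. Thus cubic fourfolds with Fourier–Mukai equivalent Kuznetsov components have birational Li–Pertusi–Zhao varieties. If a cubic has an associated K3 surface $S$, its Li–Pertusi–Zhao variety is birational to $M_S(2,0,-2)$; compare the Pfaffian case in [LSV].

The analogous statements fail for primitive Mukai vectors. There the birational type depends on the vector [MM], and derived equivalent surfaces can have non-birational Hilbert schemes [MMY].

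Both theorems come from a Torelli theorem for the transcendental lattice. Put
$$a(X)=\bigl(T(X)_{\mathbb Q}\cap H^2(X,\mathbb Z)^\vee\bigr)/T(X)\ \subset\ A_{T(X)} .$$
This subgroup has order 1 or 3.

**Theorem C.** *Let $X,X'$ be projective manifolds of OG10 type. Suppose that $\rho(X)\ge3$ and that $\ell_p(T(X))\le\rho(X)-2$ for every prime $p\neq3$. Then $X$ and $X'$ are birational if and only if some Hodge isometry $T(X)\to T(X')$ carries $a(X)$ onto $a(X')$.*

No hypothesis is made at the prime 3. For arbitrary Brauer classes we prove the following.

**Theorem D.** *Let $X$ be a projective manifold of OG10 type and $N=\mathrm{NS}(X)$. If $\rho(X)\ne3$, then $X$ is birational to an O'Grady space on some twisted K3 surface if and only if:*

- (a) *$d(N)>d(T(X))$;*
- (b) *$N\oplus A_2$ contains a totally isotropic sublattice of rank 2;*
- (c) *the congruence $Q(x)\equiv-3$ is solvable in $N$ modulo 8, and modulo each prime $p\ge5$ dividing $d(N)$.*

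*Condition (b) fails for $\rho(X)\le2$ and is automatic for $\rho(X)\ge5$. If $\rho(X)=3$, the equivalence holds after adding the Hilbert symbol condition (d) of §5.*

In §4 we also classify birationally all OG10 manifolds with the transcendental lattice of a given K3 surface, and treat Picard rank at least 13. In §6 we show that the bound 13 is sharp, that (c) and (d) cannot be omitted, and that Theorem B fails for general Brauer classes.

Our birational maps come from the Torelli theorem and are not explicit. The arithmetic tool is the strong approximation theorem of Eichler and Kneser. Its use for lattice embeddings follows Nikulin [Ni] and Miranda–Morrison [MiMo].

## 2. Results used

### Geometry

**(G1)** Two projective manifolds of OG10 type are birational if and only if their lattices $H^2(-,\mathbb Z)$ are Hodge isometric. This follows from Verbitsky's Torelli theorem [Ma, Theorem 1.3] and Onorati's theorem $\mathrm{Mon}^2=O^+$ [On].

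**(G2)** The period map is surjective, and a hyperkähler manifold with an algebraic class of positive square is projective [H1]. So every primitive sublattice of $L$ of signature $(1,\rho-1)$ is the Néron–Severi lattice of a projective manifold of OG10 type.

Let $\widetilde H$ be the lattice $U^4\oplus E_8(-1)^2$ with a Hodge structure of K3 type, and let $\widetilde N$ be its algebraic part. Let $w\in\widetilde N$ have $w^2=2$. Denote by $\Gamma(\widetilde H,w)$ the unique even overlattice of index 2 of
$$w^\perp\oplus\mathbb Z\sigma,\qquad \sigma^2=-6,$$
where $\sigma$ is of type $(1,1)$. The class $\sigma$ has divisibility 3 in $\Gamma(\widetilde H,w)$.

**(G3)** An O'Grady space with Mukai lattice $\widetilde H$ and vector $2w$ has a projective symplectic resolution $\widetilde M$ of OG10 type, and $H^2(\widetilde M,\mathbb Z)$ is Hodge isometric to $\Gamma(\widetilde H,w)$. See [PR] for sheaves, [MZ] and [GGO, §1] for twisted sheaves and complexes, and [LPZ] and [GGO, §2] for cubics. For $M_S(2,0,-2)$ this Hodge structure is $H^2(S,\mathbb Z)\oplus A_2(-1)$ [Ra].

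### Quadratic forms

All lattices are even. The subscript $p$ denotes completion at $p$. For $Q(u)\neq0$, let
$$r_u(x)=x-\frac{(x,u)}{Q(u)}u$$
be the reflection in $u$. The spinor norm $\theta$ takes values in square classes, with $\theta(r_u)=Q(u)$.

**(Q1)** In an even unimodular $\mathbb Z_p$-lattice, every isometry between primitive sublattices extends to the whole lattice. This includes $p=2$. It is Witt's theorem over local rings [Kn, §4].

**(Q2)** Let $V$ be a nondegenerate indefinite rational quadratic space of dimension at least 3. Then $\theta:SO(V)\to\mathbb Q^*/\mathbb Q^{*2}$ is onto. Its kernel is dense in the group of $(g_p)\in SO(V)(\mathbb A_f)$ with $\theta(g_p)=1$ for all $p$ [OM, 101:8 and 104:4].

**(Q3)** An indefinite lattice of rank at least 4 represents every nonzero integer that it represents over every $\mathbb Z_p$ [Ca, Chapter 9, Theorem 1.5].

We record two consequences.

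**Lemma 2.1.** *Let $V$ be as in (Q2), let $K=\prod K_p\subset SO(V)(\mathbb A_f)$ be a compact open subgroup, and let $g=(g_p)\in SO(V)(\mathbb A_f)$. Suppose there is $c\in\mathbb Q^*$ with $\theta(g_p)\in c\,\theta(K_p)$ for all $p$. Then $g\in SO(V)\,K$.*

*Proof.* Choose $k\in K$ with $\theta(g_pk_p)=c$ for all $p$, and $\gamma\in SO(V)$ with $\theta(\gamma)=c$. All spinor norms of $\gamma^{-1}gk$ are trivial. By density, the open set $\gamma^{-1}gK$ meets $SO(V)$. ∎

**Lemma 2.2.** *If $\ell_p(N)\le\operatorname{rk}N-2$, then $Q$ takes every value in $\mathbb Z_p^*$ on $N_p$.*

*Proof.* The unimodular Jordan component of $N_p$ has rank at least 2, so it contains an even unimodular binary lattice. Modulo $p$ this is a nondegenerate binary quadratic form, which represents every nonzero value. Hensel's lemma lifts the solutions. This also works for $p=2$, because the bilinear form is unimodular. ∎

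## 3. Proof of Theorem C

In this section $L=H^2(X,\mathbb Z)$, $N=\mathrm{NS}(X)$ and $T=T(X)$. Primes on symbols refer to $X'$.

Let $\delta\in A_2(-1)$ have square $-6$. Then $\delta/3$ generates $A_L$. Every $x\in3L^\vee\setminus3L$ has the form $\pm\delta+3y$ with $y\in L$, so
$$x^2\equiv-6\pmod{18}.\tag{1}$$

**Lemma 3.1.** *Exactly one of $N$ and $T$ contains a class of divisibility 3. If $N$ does, then $a(X)=0$ and $d(N)=3d(T)$. If $T$ does, then $|a(X)|=3$ and $d(T)=3d(N)$.*

*Proof.* Put $i_T=[L^\vee\cap T_{\mathbb Q}:T]$, and define $i_N$ likewise. Each index is 1 or 3. It equals 3 exactly when the sublattice contains a class of divisibility 3.

The orthogonal projection of $L$ to $T_{\mathbb Q}$ is the dual of $L^\vee\cap T_{\mathbb Q}$, so it has index $i_T$ in $T^\vee$. Hence $m=[L:N\oplus T]$ equals $d(T)/i_T$. By symmetry $m=d(N)/i_N$. Since $d(N)d(T)=3m^2$, we get $i_Ni_T=3$. The lemma follows. ∎

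**Lemma 3.2.** *An isometry $\varphi:T\to T'$ carrying $a(X)$ onto $a(X')$ extends to an isometry $L_3\to L'_3$.*

*Proof.* We first choose classes $x\in L$ and $x'\in L'$ of divisibility 3. If $a(X)=0$, take $x\in N$ and $x'\in N'$, using Lemma 3.1. Otherwise take $x\in T$ and $x'=\varphi(x)$; the class $x'$ has divisibility 3 by hypothesis.

By (1), $x^2/(-6)$ lies in $1+3\mathbb Z_3$ and is therefore a square. Rescaling by 3-adic units, we may assume $x^2=x'^2=-6$. In the second case we use the same unit for both classes. Since $(x,L_3)=3\mathbb Z_3$, there are orthogonal decompositions
$$L_3=\mathbb Z_3x\oplus R,\qquad L'_3=\mathbb Z_3x'\oplus R'.$$
The lattices $R$ and $R'$ are unimodular of the same rank and determinant, hence isometric.

In the first case $T_3\subset R$ and $T'_3\subset R'$. In the second case $T_3=\mathbb Z_3x\oplus(T_3\cap R)$, and likewise for $T'_3$. In both cases $\varphi$ restricts to an isometry between the primitive sublattices $T_3\cap R$ and $T'_3\cap R'$. Extend it to $R\to R'$ by (Q1), and send $x$ to $x'$. ∎

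**Proof of Theorem C.** Necessity follows from (G1). Conversely, let $\varphi:T\to T'$ be a Hodge isometry carrying $a(X)$ onto $a(X')$. We extend it to an isometry $L\to L'$. Such an extension is a Hodge isometry, so (G1) then finishes the proof.

*Step 1: local stabilizers.* The space $V=N_{\mathbb Q}$ is indefinite of dimension at least 3. Let $O(V_p)$ act on $L\otimes\mathbb Q_p$, trivially on $T$, and put
$$K_p=SO(V_p)\cap O(L_p).$$
Then $K=\prod K_p$ is compact and open in $SO(V)(\mathbb A_f)$.

Let $p\neq3$. As $L_p$ is unimodular, $\ell_p(N)=\ell_p(T)\le\operatorname{rk}N-2$. By Lemma 2.2, every unit is $Q(u)$ for some $u\in N_p$. The corresponding reflections $r_u$ preserve $L_p$ and fix $T$. Taking products of two of them gives
$$\theta(K_p)\supset\mathbb Z_p^*\qquad(p\ne3).\tag{2}$$

*Step 2: local and rational extensions.* Let $\varphi_3:L_3\to L_3'$ be an extension given by Lemma 3.2. By Witt's theorem over $\mathbb Q$, $\varphi$ also extends to an isometry $\psi:L_{\mathbb Q}\to L'_{\mathbb Q}$. Composing $\psi$ with a reflection of $V$ if necessary, we arrange that $\det(\psi^{-1}\varphi_3)=1$.

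For $p\ne3$, (Q1) gives extensions $\varphi_p:L_p\to L'_p$. We take $\varphi_p=\psi$ whenever $\psi(L_p)=L'_p$, which holds for almost all $p$. For the remaining $p\neq 3$ we use a reflection from Step 1 to arrange that $\det(\psi^{-1}\varphi_p)=1$. The elements $g_p=\psi^{-1}\varphi_p$ fix $T$, so they define $g\in SO(V)(\mathbb A_f)$.

*Step 3: spinor norms.* Choose $c\in\mathbb Q^*$ whose valuation has the same parity as that of $\theta(g_p)$ at every $p\ne3$. The numbers $\pm1,\pm3$ represent all four square classes of $\mathbb Q_3^*$, and they are units at every other prime. Multiplying $c$ by one of them, we may also assume that $c=\theta(g_3)$ in $\mathbb Q_3^*/\mathbb Q_3^{*2}$.

By (2), we now have $\theta(g_p)\in c\,\theta(K_p)$ for all $p$. Lemma 2.1 gives $g=\gamma k$ with $\gamma\in SO(V)$ and $k\in K$. The rational isometry $\psi\gamma$ extends $\varphi$, and it equals $\varphi_pk_p^{-1}$ at each $p$. It therefore maps $L_p$ onto $L'_p$ for all $p$, and so maps $L$ onto $L'$. ∎

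## 4. Theorems A and B, and consequences

**Proof of Theorem A.** Lemma 3.1 gives (4)⇔(5) and the last assertion. By (G1) and (G3) we have (1)⇒(4) and (2)⇒(3). The implications (2)⇒(1) and (3)⇒(4) are clear.

Assume (4), and let $\widetilde M$ be the resolution of any O'Grady space on $S$. We have $\rho(X)=\rho(S)+2\ge3$. Since $H^2(S,\mathbb Z)$ is unimodular,
$$\ell_p(T(X))=\ell_p(\mathrm{NS}(S))\le\rho(S)=\rho(X)-2$$
for all $p$. By (G3) and Lemma 3.1, $T(\widetilde M)\cong T(S)\cong T(X)$ and $a(\widetilde M)=0=a(X)$. Theorem C shows that $X$ and $\widetilde M$ are birational. This is (2). ∎

**Proof of Theorem B.** Let $\widetilde N\subset\widetilde H$ be the algebraic Mukai lattice of $\mathcal A$. By (G3),
$$T(\widetilde M)\cong T(\mathcal A),\qquad a(\widetilde M)=0,\qquad \rho(\widetilde M)=\operatorname{rk}\widetilde N,$$
and likewise for $M'$. This gives necessity.

For sufficiency, note that $\widetilde N$ contains a rank 2 sublattice whose determinant is, up to sign, a power of 3. For a cubic this is $A_2$ [AT]. For $(S,\alpha)$ with $\alpha$ of order $n=3^k$, choose a B-field $B$ with $nB$ integral, and take the span of $(0,0,1)$ and $n^2(1,B,B^2/2)$. Therefore
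$$\ell_p(T(\mathcal A))=\ell_p(\widetilde N)\le\operatorname{rk}\widetilde N-2\qquad(p\ne3).$$
If $\operatorname{rk}\widetilde N\ge3$, Theorem C applies.

If $\operatorname{rk}\widetilde N=2$, both categories come from cubics and $\widetilde N\cong\widetilde N'\cong A_2$. The element $-1\in O(A_2)$ induces the only nontrivial automorphism of the discriminant group. Hence a Hodge isometry $T(\mathcal A)\to T(\mathcal A')$ extends to $\widetilde H\to\widetilde H'$. The Weyl group of $A_2$ acts on $\widetilde H'$ by Hodge isometries and is transitive on the roots of $A_2$. So we may assume that the extension sends $w$ to $w'$. Now apply (G3) and (G1).

The last assertion follows from the theorem of Mukai and Orlov that $T(S)\cong T(S')$ if and only if $D^b(S)\simeq D^b(S')$ [Or]. ∎

These birational maps cannot all come from derived equivalences. For example, let $\operatorname{Pic}S=\mathbb Zh$ with $h^2=2$. The vector $(0,h,2)$ pairs evenly with all algebraic Mukai vectors, whereas $(1,0,-1)$ does not. So no Hodge isometry of the Mukai lattice exchanges them.

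**Corollary 4.1.** *Let $S$ be a projective K3 surface. Let $\mathcal C$ consist of the zero subgroup of $A_{T(S)}$ and the subgroups generated by an element of order 3 and square $-2/3$ modulo $2\mathbb Z$. Then $X\mapsto a(X)$ induces a bijection*
$$\{X\text{ projective of OG10 type}: T(X)\cong T(S)\}/\text{birationality}\ \longrightarrow\ \mathcal C/O_{\mathrm{Hdg}}(T(S)).$$
*The class with $a(X)=0$ is the only one containing resolutions of O'Grady spaces.*

*Proof.* By (1), $a(X)\in\mathcal C$. Injectivity follows from Theorem C, whose hypotheses were checked in the proof of Theorem A. Resolutions of O'Grady spaces have $a=0$, and those on $S$ realize this value.

Let $0\ne C\in\mathcal C$, and let $q$ be the discriminant form of $T=T(S)$. Then $A_T=C\oplus C^\perp$, and $q|_C$ is the discriminant form of $A_2(-1)$. The form $-q|_{C^\perp}$ has length at most $\rho(S)$. Its signature is
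$$-(\rho(S)-18)-2\equiv-\rho(S)\pmod 8 .$$
By [Ni, Corollary 1.10.2] it is the discriminant form of an even lattice $N$ of signature $(1,\rho(S)+1)$.

Gluing $T$ and $N$ along $C^\perp$ gives an even lattice of signature $(3,21)$ with discriminant form $q|_C$. By [Ni, Corollary 1.13.3] this lattice is $L$. By (G2) there is a projective $X$ with $T(X)=T$ and $a(X)=C$. ∎

**Corollary 4.2.** *Let $X$ be projective of OG10 type with $\rho(X)\ge13$. If $d(\mathrm{NS}(X))>d(T(X))$, then $X$ is birational to $M_S(2,0,-2)$ for some K3 surface $S$. Otherwise $X$ is not birational to any O'Grady space.*

*Proof.* The lattice $T(X)$ has rank at most 11, so it embeds primitively in the K3 lattice [Ni, Theorem 1.12.4]. By surjectivity of the period map, $T(X)\cong T(S)$ for a projective K3 surface $S$. Theorem A gives the first assertion. The second follows from (G3) and Lemma 3.1. ∎

## 5. Twisted K3 surfaces: proof of Theorem D

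Write $L=H^2(X,\mathbb Z)$, $N=\mathrm{NS}(X)$, $V=N_{\mathbb Q}$ and $N^*=N\cap3L^\vee$. The algebraic classes of square $-6$ and divisibility 3 are exactly the solutions of
$$Q(\sigma)=-3,\qquad\sigma\in N^*.\tag{3}$$

The lattice $N\oplus A_2$ has signature $(3,\rho(X)-1)$. Thus (b) fails for $\rho(X)\le2$. It holds for $\rho(X)\ge5$, by two applications of Meyer's theorem. O'Grady spaces on twisted K3 surfaces have resolutions of Picard rank at least 3, so from now on we assume $\rho(X)\ge3$.

### Reduction to equation (3)

The next lemma is the argument of [H2, Lemma 2.6], also used in [FGG].

**Lemma 5.1.** *Let $\widetilde H$ be as in §2, with $\widetilde N$ of signature $(2,*)$. Let $e\in\widetilde N$ be primitive and isotropic. Then there is a Hodge isometry from $\widetilde H$ to the Mukai lattice of a projective twisted K3 surface which sends $e$ to $(0,0,1)$.*

*Proof.* Complete $e$ to a hyperbolic plane. This identifies $\widetilde H$, as a lattice, with the Mukai lattice in such a way that $e=(0,0,1)$. The period is orthogonal to $e$, so it has the form $(0,\omega,\lambda)$, where $\omega$ is the period of a K3 surface $S$. The lattice $\mathrm{NS}(S)=(e^\perp\cap\widetilde N)/\mathbb Ze$ contains a positive class, so $S$ is projective.

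Choose $(r,l,s)\in\widetilde N$ with $r\neq0$. Orthogonality to the period gives $\lambda=(B,\omega)$ with $B=l/r$. This is the Hodge structure twisted by the rational B-field $B$. ∎

**Lemma 5.2.** *$X$ is birational to an O'Grady space on a twisted K3 surface if and only if (3) is solvable and (b) holds.*

*Proof.* Suppose first that $L\cong\Gamma(\widetilde H,w)$, and put $P=w^\perp\cap\widetilde N_{\mathbb Q}$. Then $V\cong P\oplus\langle-6\rangle$ and $\widetilde N_{\mathbb Q}=P\oplus\langle2\rangle$. Since $A_2\otimes\mathbb Q\cong\langle2\rangle\oplus\langle6\rangle$, we get
$$(N\oplus A_2)_{\mathbb Q}\cong\widetilde N_{\mathbb Q}\oplus U_{\mathbb Q}.$$
So (b) holds exactly when $\widetilde N$ is isotropic. For a twisted K3 surface the vector $(0,0,1)$ is algebraic and isotropic. Together with (G3), this proves necessity.

Conversely, let $\sigma$ solve (3). Then $\sigma^\perp\oplus\mathbb Z\sigma$ has index 2 in $L$. Hence $\sigma^\perp$ has $d(\sigma^\perp)=2$, and its signature $(3,20)$ forces its discriminant form to be that of $\langle-2\rangle$. Gluing it to an algebraic class $w$ of square 2 gives a Mukai lattice $\widetilde H$ with $L=\Gamma(\widetilde H,w)$.

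By (b), $\widetilde N$ is isotropic. Its isotropic vectors span $\widetilde N_{\mathbb Q}$, so there is a primitive isotropic $e\in\widetilde N$ with $(e,w)<0$. Lemma 5.1 turns $w$ into a Mukai vector of positive rank on a twisted K3 surface. Now apply (G3) and (G1). ∎

### Local solvability

**Lemma 5.3.** *Equation (3) is solvable in $N_p^*$ for all $p$ if and only if (a) and (c) hold.*

*Proof.* If (a) fails, then $N^*=3N$ by Lemma 3.1. In that case $Q$ is divisible by 9 on $N_3^*$. If (a) holds, a class of divisibility 3 in $N$ can be rescaled to a 3-adic solution, by (1).

For $p\ne3$ we have $N_p^*=N_p$. If $Q(x)\equiv-3$ modulo $p$, or modulo 8 when $p=2$, then $Q(x)/(-3)$ is the square of a unit. Rescaling $x$ gives a solution. For $p\nmid d(N)$ a solution exists by Lemma 2.2. ∎

For $\rho(X)\ge4$, Theorem D follows from Lemmas 5.2 and 5.3 and from (Q3) applied to $N^*$.

### Picard rank three

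This case is an instance of the theory of spinor exceptions, interpreted as a Brauer–Manin obstruction in [CX]. We give a direct proof.

Assume that $\rho(X)=3$ and that the necessary conditions (a) and (c) hold. By Lemma 5.3 and Hasse–Minkowski, there is $\sigma_0\in V$ with $Q(\sigma_0)=-3$; fix one. Put $D=6d(N)$. Let $\Sigma$ be the finite set of primes $p$ such that $p\mid D$ or $\sigma_0\notin N_p$. The extra condition is:

- (d) *There are $\sigma_p\in N_p^*$, for $p\in\Sigma$, with $Q(\sigma_p)=-3$ and $Q(\sigma_p+\sigma_0)\ne0$, whose Hilbert symbols satisfy*
$$\prod_{p\in\Sigma}\bigl(Q(\sigma_p+\sigma_0),\,D\bigr)_p=1 .$$

Together with Lemma 5.2, the next lemma completes the proof of Theorem D.

**Lemma 5.4.** *Under these assumptions, (3) is solvable if and only if (d) holds.*

*Proof.* The plane $P=\sigma_0^\perp\subset V$ has $-\det P=D$ modulo squares. It is thus a multiple of the norm form of $\mathbb Q[t]/(t^2-D)$, and
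$$\theta(SO(P_p))=\{c:(c,D)_p=1\}.\tag{4}$$
For $\tau\in V_p$ with $Q(\tau)=-3$, choose $g\in SO(V_p)$ with $g\tau=\sigma_0$, and put $\varepsilon_p(\tau)=(\theta(g),D)_p$. By (4), this does not depend on $g$.

If $Q(\tau+\sigma_0)\ne0$, we may take $g=r_{\sigma_0}r_{\tau+\sigma_0}$. This gives
$$\varepsilon_p(\tau)=(-3\,Q(\tau+\sigma_0),D)_p.\tag{5}$$
Since $D>0$, Hilbert reciprocity gives $\prod_{p\in\Sigma}(-3,D)_p=1$. So the product in (d) equals $\prod_{p\in\Sigma}\varepsilon_p(\sigma_p)$.

Next let $p\notin\Sigma$ and $\tau\in N_p$. Then $p$ is odd, and both $N_p$ and $N_p\cap P_p$ are unimodular. By (Q1), followed if necessary by a reflection of $N_p\cap P_p$, we may take $g\in SO(N_p)$. Its spinor norm is a unit [OM, 92:5]. Hence $\varepsilon_p(\tau)=1$.

*Necessity.* Let $\sigma$ solve (3). Since $Q(\sigma+\sigma_0)+Q(-\sigma+\sigma_0)=-12$, we may change the sign of $\sigma$ so that $Q(\sigma+\sigma_0)\ne0$. By (5) and reciprocity, $\prod_p\varepsilon_p(\sigma)=1$. The factors outside $\Sigma$ are trivial, so (d) holds with $\sigma_p=\sigma$.

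*Sufficiency.* Assume (d). For $p\in\Sigma$ choose $g_p\in SO(V_p)$ with $g_p\sigma_p=\sigma_0$. For $p\notin\Sigma$ put $\sigma_p=\sigma_0$ and $g_p=1$. Then $\prod_p(\theta(g_p),D)_p=1$. By the existence theorem for rational numbers with prescribed Hilbert symbols [Se, Chapter III, Theorem 4], there is $c\in\mathbb Q^*$ with $(c,D)_p=(\theta(g_p),D)_p$ for all $p$.

Put $K_p=SO(N_p^*)$. Consider the finitely many $p$ that lie in $\Sigma$ or at which $c$ is not a unit. For these, (4) lets us multiply $g_p$ on the left by an element of $SO(P_p)$ so that $\theta(g_p)=c$. We still have $g_p\sigma_p=\sigma_0$. At all other primes, $c\in\theta(K_p)$ by Lemma 2.2.

Lemma 2.1 now gives $g_p=\gamma k_p$ with $\gamma\in SO(V)$ and $k_p\in K_p$. The vector $\gamma^{-1}\sigma_0=k_p\sigma_p$ lies in $N_p^*$ for every $p$, so it solves (3). ∎

## 6. Sharpness

**Example 6.1 (condition (c) is needed, and the bound 13 is sharp).** Fix $5\le\rho\le12$. Since $-3$ is a square modulo 7, we have $L_7\cong U^{12}\otimes\mathbb Z_7$. By weak approximation on the Grassmannian, there is a primitive sublattice $N\subset L$ of rank $\rho$ such that:

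- $N$ has signature $(1,\rho-1)$;
- $N/3N\subset L/3L$ contains the image of $\delta$;
- $N/7N\subset L/7L$ is totally isotropic.

Indeed, these are nonempty open conditions at $\infty$, 3 and 7. By (G2), $N=\mathrm{NS}(X)$ for a projective $X$. This manifold satisfies (a) and (b). But every square in $N$ is divisible by 7, so $X$ is not birational to any O'Grady space.

**Example 6.2 (condition (d) is needed).** Let $e_i,f_i$ be standard bases of the three copies of $U$ in $L$. The vectors
$$\delta+3(e_1-f_1),\qquad e_2-507f_2,\qquad e_3+39f_3$$
span a primitive sublattice $N$ of signature $(1,2)$, with
$$Q=-3\,(4x^2+169y^2-13z^2).$$
The form in parentheses belongs to a family studied by Schulze-Pillot and Xu; see [CX].

Let $\mathrm{NS}(X)=N$. The first vector has divisibility 3, so (a) holds. The rational solutions $(1/2,0,0)$ and $(0,1/13,0)$ of $Q=-3$ give (c). The space $(N\oplus A_2)_{\mathbb Q}$ is the sum of a hyperbolic plane and the form $t^2-3y^2+39z^2$. The latter vanishes at $(3,4,1)$, so (b) holds.

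However, $4x^2+169y^2-13z^2=1$ has no integral solution. Suppose it had one. Reduction modulo 4 shows that $y$ is odd and $z=2u$ is even. The nonzero coprime integers $m_\pm=(1\pm13y)/2$ then satisfy
$$m_+m_-=x^2-13u^2 .$$
A prime that is a nonresidue modulo 13 is inert in $\mathbb Q(\sqrt{13})$. It therefore divides $m_+m_-$, and hence $m_+$, to an even power. Since $-1$ is a square modulo 13, so is $m_+$. This contradicts $2m_+\equiv1\pmod{13}$, because 2 is a nonresidue.

So $N$ has no class of square $-6$, and $X$ is not birational to any O'Grady space.

**Proposition 6.3.** *There is a twisted K3 surface carrying two O'Grady spaces that are not birational. Hence Theorem B fails for general Brauer classes, and the hypothesis on $\ell_p$ in Theorem C cannot be omitted.*

*Proof.* Let $\widetilde N=\mathbb Zh\oplus U(15)$, where $h^2=2$ and $U(15)$ has standard basis $u,v$. Embed $\widetilde N$ primitively in the Mukai lattice $\widetilde H$. Choose a very general period in $T=\widetilde N^\perp$. Then $\widetilde N$ is the algebraic part, and the only Hodge isometries of $T$ are $\pm1$. The vectors
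$$w=h,\qquad w'=4h+u-v$$
have square 2. Apply Lemma 5.1 to a primitive isotropic vector orthogonal to neither. Up to sign, $w$ and $w'$ become Mukai vectors of positive rank on one twisted K3 surface. It remains to show that $\Gamma(\widetilde H,w)$ and $\Gamma(\widetilde H,w')$ are not Hodge isometric.

Add an algebraic hyperbolic plane $U$ with standard basis $e,f$. In $\widetilde H\oplus U$, the vectors $e+f$ and $w-e$ span a copy of $A_2$. Its orthogonal complement contains $w^\perp\oplus\mathbb Z\sigma$ with index 2, where $\sigma=w-2e+2f$ has square $-6$. So this complement is $\Gamma(\widetilde H,w)$. The same holds for $w'$.

Suppose the two complements are Hodge isometric. After a change of sign, the isometry is the identity on $T$. It extends to some $g\in O(\widetilde H\oplus U)$ sending the pair $(e+f,\,w-e)$ to $\pm(e+f,\,w'-e)$. Precomposing with $r_w\oplus(-1_U)$ if necessary, we obtain
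$$g|_T=1,\qquad g(e+f)=e+f,\qquad g(w-e)=w'-e .$$
By Wall's theorem, $O(\widetilde H\oplus U)$ is generated by reflections in vectors of square $\pm2$ [H3, Theorem 14.2.2]. Hence $\theta(g)=\pm1$.

Put $W=\mathbb Zh\oplus U$ and $M=W\oplus U(15)=T^\perp$. The isometry $g$ preserves $M$ and acts trivially on $A_M$. Let $p\in\{3,5\}$. The radical of $M/pM$ is the image of $U(15)$. It is isomorphic to $A_M[p]$ via $x\mapsto x/p$, so $g$ acts trivially on it. Let $\bar g$ be the induced isometry of the quotient $W/pW$.

Suppose $s\in O(W_p)$ lifts $\bar g$, and extend $s$ by the identity on $U(15)$. Then $s^{-1}g$ is unipotent modulo $p$, so its $p^k$-th powers tend to 1. The maps $\det$ and $\theta$ are continuous homomorphisms to groups of exponent 2, and $p$ is odd. Hence $g$ and $s$ have the same determinant and the same spinor norm over $\mathbb Q_p$.

For $p=3$, the image of $w'$ in $W/3W$ is $h$. So $\bar g$ fixes the hyperplane $\sigma^\perp=\langle e+f,h-e\rangle$ pointwise. Since $\sigma$ is isotropic modulo 3, this forces $\bar g=1$. Thus $\det g=1$, and $\theta(g)$ is a square in $\mathbb Q_3$. It follows that $\theta(g)=1$.

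For $p=5$, the image of $w'$ in $W/5W$ is $-h$. So $\bar g$ agrees with $r_h$ on $\sigma^\perp$, and it lifts to $r_h$ or to $r_hr_\sigma$. As $\det g=1$, it lifts to $r_hr_\sigma$. Then $\theta(g)=-3$ in $\mathbb Q_5^*/\mathbb Q_5^{*2}$. But $-3$ is not a square in $\mathbb Q_5$, a contradiction. ∎
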